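\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\tX}{\widetilde X}
\newcommand{\ov}{\overline}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ddb}{\partial_z\partial_{\bar z}}
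\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\LGr}{LGr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Convexity, Anosov representations, Lyapunov exponents]
{Convexity in some weight $3$ variations of Hodge structure:\\
a short proof of Filip's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Filip proved that a variation of Hodge structure of type $(1,1,1,1)$
satisfying his assumption A obeys the Eskin--Kontsevich--M\"oller--Zorich
formula for Lyapunov exponents, has log-Anosov monodromy, and uniformizes
two domains of discontinuity.
We derive all three theorems from one pointwise inequality, which says that
the squared norm of a Hodge component of a flat section is a convex function.
The proof covers cusps and orbifold points, and uses no results about Anosov
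representations.
It also gives the optimal constant in the singular value gap.
\end{abstract}

\maketitle
\noindent\hrulefill
\tableofcontents
\noindent\hrulefill

%======================================================================
\section{Introduction}

For a variation of Hodge structure (VHS) of weight $1$ over a curve, the sum
of the positive Lyapunov exponents is the normalized degree of the Hodge
bundle \cite{Kon,For}.
In higher weight there is in general only an inequality, due to Eskin,
Kontsevich, M\"oller, and Zorich \cite{EKMZ}.
They conjectured that equality holds for the seven hypergeometric
Calabi--Yau families whose monodromy is thin \cite{BT}.
Filip \cite{Fil} proved this for every VHS with Hodge numbers $(1,1,1,1)$
whose middle second fundamental form is an isomorphism, a condition he named
assumption A.
He also determined the global geometry of the monodromy.

This paper gives a short proof of these results.
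We work with the functions introduced by Filip and observe that, after a
conformal change of metric on the base, they are strictly convex.

\subsection*{Main results}

Let $X$ be a hyperbolic Riemann surface, or orbifold, of finite area.
Its metric has curvature $-1$, and $\dist$ is the distance on the universal
cover $\tX$.
Let $\bV\to X$ be a polarized real VHS of weight $3$ and Hodge numbers
$(1,1,1,1)$ satisfying assumption A (Definition~\ref{def:A}).
Write $V_\bR$ for the fiber at a basepoint $x_0$ and $\rho$ for the monodromy.

The kernel $W_\bR\subset\Lambda^2V_\bR$ of the symplectic form carries a
quadratic form $Q$ of signature $(2,3)$.
Its null lines form the Lagrangian Grassmannian $\LGr(V_\bR)$, and we set
$\bS^{1,3}:=\{Q=1\}$.
The corresponding local system $\bW$ is, after a Tate twist, a VHS of weight
$4$ with Hodge line bundles $\cW^{p,q}$.
The \emph{bad locus} of $w\in W_\bR$ is the set of $x\in\tX$ where the
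component $w^{0,4}(x)$ vanishes.
If $w$ represents a Lagrangian $L$, the condition is
$L_\bC\cap F^2(x)\neq0$, where $F^2=\cV^{3,0}\oplus\cV^{2,1}$.
Finally, $\Omega_L\subset\LGr(V_\bR)$ is the set of Lagrangians containing
none of the lines $\xi(p)$ of Theorem~\ref{thm:B}.

\begin{theoremintro}[Lyapunov exponents and the bad locus]\label{thm:A}
The nonnegative Lyapunov exponents of $\bV$ for the unit speed geodesic flow
satisfy
\[
 \lambda_1+\lambda_2=\frac{\deg\cV^{0,3}_{ext}+\deg\cV^{1,2}_{ext}}{\chi(X)}.
\]
The bad locus of $w$ is a single point if $w\in\bS^{1,3}$ or
$[w]\in\Omega_L$, and is empty if $[w]\in\LGr(V_\bR)\setminus\Omega_L$.
A Lagrangian fixed by the monodromy of a cusp lies outside $\Omega_L$.
This applies to the Lagrangian at the point of maximally unipotent monodromy
(MUM) in the hypergeometric examples, which gives
\cite[Conjecture~6.4]{EKMZ}.
\end{theoremintro}

\begin{theoremintro}[The monodromy is log-Anosov]\label{thm:B}
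Let $e^{\mu_1}\geq e^{\mu_2}\geq1$ denote the two largest singular values for
the Hodge norm at $x_0$.
For all $\gamma\in\pi_1(X)$ we have
\[
 \mu_1(\rho(\gamma))-\mu_2(\rho(\gamma))\geq\tfrac12\dist(x_0,\gamma x_0).
\]
There is a boundary map $\xi\colon\partial\tX\to\bP(V_\bR)$ that is
continuous, equivariant, transverse, and dynamics-preserving.
\end{theoremintro}

\noindent
The last two terms are recalled in \S\ref{sss:trans} and \S\ref{sss:dyn}.
The bound in \cite{Fil} is $\varepsilon\cdot\dist-c$ with unspecified
constants.
The factor $\frac12$ is optimal whenever some cusp monodromy $\rho(\gamma)$
is a transvection, as in the hypergeometric examples, because both sides are
then $\log n+O(1)$ on $\gamma^n$.

\begin{theoremintro}[Uniformization]\label{thm:C}
The set $\Omega_L$ is open, and the second projection maps the circle bundle
\[
 \widetilde{Bad}:=\{(x,L)\in\tX\times\LGr(V_\bR)\colon L_\bC\cap F^2(x)\neq0\}
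\]
diffeomorphically onto it.
The bundle of nonzero vectors in $\cW^{1,3}\to\tX$ is equivariantly
diffeomorphic to $\bS^{1,3}$, by the map \eqref{eq:dev}.
The monodromy acts properly discontinuously on $\Omega_L$ and on $\bS^{1,3}$.
\end{theoremintro}

\noindent
Apart from the constants in Theorem~\ref{thm:B}, these statements are
Filip's.
We do not revisit the further applications in \cite{Fil}, or its full
classification of hypergeometric parameters.

\subsection*{Techniques}

\subsubsection*{One inequality}
Assumption A makes $g:=|\sigma_{2,1}|^2$ a Riemannian metric on $X$.
For $w\in W_\bR$ set $f_w:=|w^{0,4}|^2$, and let $\norm w$ be the Hodge norm.
Differentiating twice along a geodesic of $g$ gives
\begin{equation}\label{eq:main}
 \Hess_g f_w\geq\tfrac14\big(\norm w^2+3Q(w)\big)\,g.
\end{equation}
When $Q(w)\geq0$ the function $f_w$ is therefore strictly convex, so the bad
locus has at most one point.
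Integrating \eqref{eq:main} once shows that when this point escapes to
infinity, $\norm w^2$ becomes integrable along the limiting ray.
This constructs the boundary map and identifies $\Omega_L$.
Integrating twice shows that $f_w$ is comparable to $\norm w^2$ away from its
zero, and Green's formula then computes $\lambda_1+\lambda_2$.

\subsubsection*{Comparison with earlier proofs}
In \cite{Fil}, cusps are handled with the $\SL_2$-orbit theorem and a list of
the possible degenerations.
The zeros and growth of $f_w$ are controlled by a mountain pass theorem and
gradient flow estimates.
The boundary map is imported from the theory of relatively dominated
representations, and the formula for the exponents is obtained by revisiting
the proof of the inequality of \cite{EKMZ}.
None of these steps is needed here.
Zhang \cite{Zha}, Li--Zhang \cite{LZ}, and Yu--Zhang \cite{YZ} extend Filip's
Morse-theoretic strategy to larger classes of Higgs bundles and VHS.

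A second approach to the Anosov property is due to Bronstein--Davalo
\cite{BD} and Bronstein--Davalo--Li \cite{BDL}, and covers many other groups.
They construct cones that are nested along geodesics, measure the nesting, and
convert it into bounds on singular values.
In the present case a scalar inequality takes the place of these steps, and
the same inequality also yields Theorems~\ref{thm:A} and~\ref{thm:C}.

\subsubsection*{Outline of the text}
Section~\ref{sec:conv} proves \eqref{eq:main}, the singular value gap, and
the formula for the exponents.
Section~\ref{sec:bdry} treats the boundary map, the bad locus, and
uniformization.
Section~\ref{sec:hyp} checks assumption A for the seven families of
\cite{EKMZ}.

\subsubsection*{Notes and references}
No result of \cite{Fil} is used, but several of its ideas are: the function
$f_w$ and the lower bound for its gradient, the test vector in
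Corollary~\ref{cor:gap}, the developing maps, and the fixed point argument
for the MUM Lagrangian.

The metric $g$ is the projected metric of \cite{BD,BDL}, and the idea of
following its geodesics is found there.
Inequality \eqref{eq:main} is related to their method, since it implies that
the cones $\{Q\geq0,\ f_w'\geq0\}$ are nested along geodesics.
Maximum principles such as Proposition~\ref{prop:metric} are standard for
cyclic Higgs bundles, see \cite{DL,CTT,BDL}.
Averaging over large circles goes back to Kontsevich and Forni
\cite{Kon,For} and is the method of \cite{EKMZ}.
The minimization in Lemma~\ref{lem:growth} is the device behind Ekeland's
principle \cite{Eke}, and \S\ref{ss:vanish} imitates the classical
construction of stable Jacobi fields.
The contribution of this paper is \eqref{eq:main} and the deductions from it.

\subsubsection*{Conventions}
Implied constants depend only on $X$ and $\bV$.
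For an orbifold, assumption A means that it holds on a finite cover by a
Riemann surface, and degrees and Euler characteristic are those of the cover
divided by its degree.
Both sides of the formula in Theorem~\ref{thm:A} are unchanged by finite
covers, and all other conclusions come from equivariant constructions on
$\tX$.
So in Section~\ref{sec:conv} we take $X$ to be a Riemann surface.
On the orbifold itself, it suffices that $\rho$ be defined up to sign.

%======================================================================
\section{Hodge theory and convexity}\label{sec:conv}

\paragraph{\emph{Outline}}
The facts we quote from Hodge theory are in \S\ref{ss:back}.
The main inequality is proved in \S\ref{ss:hess}.
It is applied to singular values in \S\ref{ss:gap} and to Lyapunov exponents
in \S\ref{ss:lyap}.

\subsection{Background}\label{ss:back}

\subsubsection{Setup}
Write $X=\ov X\setminus D$ with $\ov X$ compact and $D$ finite.
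The Gauss--Manin connection of a polarized VHS is
$\nabla+\sigma+\sigma^\dagger$.
Here $\nabla$ is the Chern connection of the Hodge bundles, and $\sigma$ is
the sum of the holomorphic maps
$\sigma_{p,q}\colon\cV^{p,q}\to\cV^{p-1,q+1}\otimes\cK_X$.
We identify vectors with flat sections over $\tX$, and write $\norm w_x$ for
the Hodge norm at $x$ and $|\cdot|$ for norms of components.
We use three standard facts, stated for Hodge bundles of rank one.
See \cite{Sch}, and \cite{Sim,SS} for monodromy that is not quasi-unipotent.
\begin{enumerate}
\item[(H1)] \emph{Curvature.}
A nonvanishing local holomorphic section $e$ of $\cV^{p,q}$ satisfies
\[
 \ddb\log|e|^2=|\sigma_{p+1,q-1}(\partial_z)|^2-|\sigma_{p,q}(\partial_z)|^2.
\]
\item[(H2)] \emph{Schwarz lemma.}
The form $\sigma$ is bounded for the Hodge and hyperbolic metrics.
Hence the functions $x\mapsto\log\norm w_x$, for $w\neq0$ flat, are uniformly
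Lipschitz.
\item[(H3)] \emph{Cusps.}
The eigenvalues of the monodromy around a cusp $z=0$ have modulus one.
A local generator $e$ of the Deligne extension $\cV^{p,q}_{ext}$ satisfies
$|e|=|z|^{\alpha+o(1)}$, where $\alpha\in[0,1)$ is its parabolic weight.
\end{enumerate}
The weights vanish when the monodromy is unipotent.
In general $\deg$ is the parabolic degree, that is, the usual degree plus the
sum of the weights.

\begin{definition}[Assumption A]\label{def:A}
We say $\bV$ satisfies \emph{assumption A} if
\[
 \sigma_{2,1}\colon\cV^{2,1}_{ext}\to\cV^{1,2}_{ext}\otimes\cK_{\ov X}(\log D)
\]
is an isomorphism of parabolic line bundles, meaning that it is an
isomorphism and the weights of the two Hodge bundles agree.
\end{definition}
\noindent
This includes the cusps with a nontrivial elliptic part allowed in
\cite{Fil}.
By (H3), an equivalent condition is:
\begin{equation}\label{eq:A}
 \sigma_{2,1}\text{ has no zeros on }X,\quad\text{and}\quad
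 |\sigma_{2,1}(z\partial_z)|=|z|^{o(1)}\text{ at each cusp.}
\end{equation}

\subsubsection{The weight $4$ variation}
We have $\cW^{1,3}=\cV^{2,1}\otimes\cV^{0,3}$ and
$\cW^{0,4}=\cV^{1,2}\otimes\cV^{0,3}$, with
$\sigma_{1,3}=\sigma_{2,1}\otimes\mathrm{id}$.
Decompose $w\in W_\bR$ as
\[
 w=\ov u+\ov v+s+v+u,\qquad s\in\cW^{2,2},\ v\in\cW^{1,3},\ u\in\cW^{0,4}.
\]
Then $f_w=|u|^2$ and
\begin{equation}\label{eq:norms}
 \norm w^2=2|v|^2+2|u|^2+|s|^2,\qquad Q(w)=2|v|^2-2|u|^2-|s|^2.
\end{equation}
Since $w$ is flat,
\begin{equation}\label{eq:flat}
 \nabla u=-\sigma_{1,3}v,\qquad
 \nabla v=-\sigma_{2,2}s-\sigma_{1,3}^\dagger u.
\end{equation}
In particular $u$ is holomorphic.
Set
\[
 \cC:=\{w\in W_\bR\setminus0\colon Q(w)\geq0\}.
\]
For $w\in\cC$ we have $4|v|^2=\norm w^2+Q(w)>0$.
Thus $\nabla u$ never vanishes, and the zeros of $u$ are simple.

\subsection{The Hessian estimate}\label{ss:hess}

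\subsubsection{Setup}
In a local coordinate write the hyperbolic metric as $g_{hyp}=h|dz|^2$, and
put
\[
 a:=|\sigma_{1,3}(\partial_z)|^2,\qquad b:=|\sigma_{2,2}(\partial_z)|^2,
 \qquad g:=a|dz|^2.
\]
By duality $|\sigma_{3,1}|=|\sigma_{2,2}|$.
So the right side of (H1) equals $0$, $b-a$, $a$ for $\cW^{2,2}$,
$\cW^{1,3}$, $\cW^{0,4}$ respectively.
Taking differences, and using that $g_{hyp}$ has curvature $-1$, we find
\begin{equation}\label{eq:toda}
 \ddb\log a=2a-b,\qquad \ddb\log b=b-a,\qquad \ddb\log h=h/2,
\end{equation}
where the middle equation holds away from the zeros of $b$.

\begin{proposition}[Comparison of metrics]\label{prop:metric}
We have $b\leq\frac32a$ and $\frac14g_{hyp}\leq g\leq g_{hyp}$.
The metric $g$ is complete, with curvature at most $-1$.
\end{proposition}
\begin{proof}
Let $\phi\colon X\to[-\infty,\infty)$ be continuous, and suppose that on
$\{\phi>0\}$ it is smooth with $\ddb\phi>0$.
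Suppose also that $\phi^+:=\max(\phi,0)$ is $o(|\log|z||)$ at each cusp.
We claim that $\phi\leq0$.
Indeed, $\phi^+$ is subharmonic.
The maximum principle for $\phi^++\varepsilon\log|z|$, with
$\varepsilon\to0$, shows that $\phi^+$ is bounded near each cusp.
So it extends subharmonically to $\ov X$ and is constant.
A positive constant would contradict $\ddb\phi>0$.

Apply this to the three globally defined functions below, in order:
\begin{align*}
 \ddb\log(2b/3a)&=2b-3a,\\
 \ddb\log(h/4a)&=h/2-2a+b\geq(h-4a)/2,\\
 \ddb\log(a/h)&=2a-b-h/2\geq(a-h)/2.
\end{align*}
The last line uses $b\leq\frac32a$, obtained from the first.
The growth condition holds because $a/h=|z|^{o(1)}$ by \eqref{eq:A}, and
$b/h$ is bounded by (H2).
Finally, the curvature of $g$ is $-\frac2a\ddb\log a=-4+2b/a\leq-1$.
\end{proof}

\begin{theorem}[Convexity]\label{thm:convex}
For $w\in W_\bR$, along every unit speed $g$-geodesic $c$ in $\tX$ we have
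\[
 f_w''\geq\tfrac14\big(\norm w^2+3Q(w)\big).
\]
In particular, if $w\in\cC$ then $f_w$ is strictly convex and has at most one
zero.
\end{theorem}
\begin{proof}
By the definition of $g$, the holomorphic map
$\sigma_{1,3}\colon TX\to\Hom(\cW^{1,3},\cW^{0,4})$ is an isometry of line
bundles.
It therefore preserves Chern connections, and the Chern connection of
$(TX,g)$ is the Levi-Civita connection.
So $A:=\sigma_{1,3}(\dot c)$ is unitary and parallel along $c$.
Put $B:=\sigma_{2,2}(\dot c)$, so that $|B|^2=b/a\leq\frac32$.
By \eqref{eq:flat},
\[
 \nabla_tu=-Av,\qquad\nabla_t^2u=u+ABs.
\]
Using $\sqrt6\,|s||u|\leq3|u|^2+\frac12|s|^2$, we obtain
\begin{align*}
 f_w''=2|\nabla_tu|^2+2\operatorname{Re}\langle\nabla_t^2u,u\rangle
 &\geq2|v|^2+2|u|^2-\sqrt6\,|s||u|\\
 &\geq2|v|^2-|u|^2-\tfrac12|s|^2.
\end{align*}
By \eqref{eq:norms}, the last expression is $\frac14(\norm w^2+3Q(w))$.
\end{proof}

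\subsection{Singular values}\label{ss:gap}

\subsubsection{Setup}\label{sss:kak}
For $x\in\tX$ let $P(x):=(\cW^{3,1}\oplus\cW^{1,3})(x)\cap W_\bR$.
Vectors $w$ in this plane satisfy $Q(w)=\norm w_x^2$ and $f_w(x)=0$.

Given $x,y\in\tX$, the $KAK$ decomposition of $\Sp_4(\bR)$ provides numbers
$\mu_1\geq\mu_2\geq0$ and a symplectic basis $e_1,e_2,e_{-1},e_{-2}$,
orthonormal at $x$, such that the vectors $e^{\pm\mu_i}e_{\pm i}$ are
orthonormal at $y$.
We write $\mu_i=\mu_i(x,y)$, so that
$\mu_i(x_0,\gamma x_0)=\mu_i(\rho(\gamma))$.

Up to a common sign, the Weil operator at $x$ sends $e_i\mapsto e_{-i}$ and
$e_{-i}\mapsto-e_i$ for $i=1,2$.
Its $(-1)$-eigenspace in $W_\bR$ is $P(x)$, which thus has the orthonormal
basis
\begin{equation}\label{eq:basis}
 w_1=\tfrac1{\sqrt2}(e_1\wedge e_2-e_{-1}\wedge e_{-2}),\qquad
 w_2=\tfrac1{\sqrt2}(e_1\wedge e_{-2}+e_{-1}\wedge e_2).
\end{equation}
It follows that
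\begin{equation}\label{eq:kak}
 \norm{w_1\cos\theta+w_2\sin\theta}_y^2
 =\cos^2\theta\,\cosh2(\mu_1+\mu_2)+\sin^2\theta\,\cosh2(\mu_1-\mu_2).
\end{equation}
Let $d_g$ be the distance of $g$ on $\tX$, so that
$\frac12\dist\leq d_g\leq\dist$.

\begin{lemma}[Growth of positive vectors]\label{lem:growth}
If $Q(w)=1$, then $f_w$ has exactly one zero $x$, and
$\norm w_y^2\geq\cosh2d_g(x,y)$ for all $y\in\tX$.
\end{lemma}
\begin{proof}
Let $\psi:=\arsinh(\sqrt2\,|u|)\geq0$.
Where $u\neq0$, the $g$-gradient of $|u|$ has length $|v|$ by
\eqref{eq:flat}.
Since $2|v|^2\geq1+2|u|^2$, the gradient of $\psi$ has length at least $1$
there.

Fix $y$ and $0<\eta<1$.
By completeness, $\psi+\eta\,d_g(y,\cdot)$ attains its minimum at some point
$x$.
If $\psi(x)>0$, a small step against the gradient of $\psi$ would lower the
value.
So $x$ is a zero of $f_w$, and it is the only one by
Theorem~\ref{thm:convex}.
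Comparing the values at $x$ and $y$, and letting $\eta\to1$, gives
$\psi(y)\geq d_g(x,y)$.
By \eqref{eq:norms},
\[
 \norm w_y^2\geq1+4|u(y)|^2\geq1+2\sinh^2d_g(x,y)=\cosh2d_g(x,y).\qedhere
\]
\end{proof}

\begin{corollary}[Singular value gap]\label{cor:gap}
For all $x,y\in\tX$ we have
\[
 (\mu_1-\mu_2)(x,y)\geq d_g(x,y)\geq\tfrac12\dist(x,y).
\]
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:growth} to $w_2\in P(x)$ and use \eqref{eq:kak}.
\end{proof}

\subsection{Lyapunov exponents}\label{ss:lyap}

\subsubsection{Setup}
In this subsection circles, balls, the area $dA$, and the Laplacian
$\Delta=\frac4h\ddb$ are hyperbolic.
Let $S(r)$ be the average of $(\mu_1+\mu_2)(x,y)$, first over $y$ in the
circle of radius $r$ about $x$, and then over $x\in X$.
By (H2), the Oseledets theorem, and bounded convergence,
\[
 \lambda_1+\lambda_2=\lim_{r\to\infty}S(r)/r.
\]
Let $\kappa:=2a/h$, a bounded function on $X$, and let $\bar\kappa$ be its
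mean.
By (H1), a holomorphic section $e$ of $\cW^{0,4}$ satisfies
$\Delta\log|e|=\kappa$ away from its zeros.

\begin{proposition}[Mean growth]\label{prop:mean}
For $r\geq1$ we have $S(r)=\bar\kappa\,r+O(1)$.
\end{proposition}
\begin{proof}
Fix $x$ and a unit vector $w\in P(x)$.
Suppose $\dist(x,y)\geq1$, and let $c\colon[0,T]\to\tX$ be the $g$-geodesic
from $x$ to $y$, so that $T\geq\frac12$.
Both $f_w$ and its derivative vanish at $x$.
By Theorem~\ref{thm:convex} and (H2), there is a uniform $\varepsilon>0$ with
\[
 \norm w_y^2\geq f_w(y)=\int_0^T(T-t)f_w''\,dt
 \geq\frac14\int_{T-1/2}^T(T-t)\norm w_{c(t)}^2\,dt
 \geq\varepsilon\norm w_y^2.
\]
Thus $\log|u(y)|=\log\norm w_y+O(1)$.

Let $m(r)$ be the mean of $\log|u|$ on the circle of radius $r$ about $x$.
The preceding estimate and (H2) give $m(1)=O(1)$.
The section $u$ has a simple zero at $x$ and no other zeros, so Green's
formula gives
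\[
 2\pi\sinh t\cdot m'(t)=2\pi+\int_{B(x,t)}\kappa\,dA.
\]
Hence the mean of $\log\norm w_y$ on the circle of radius $r$ is
\begin{equation}\label{eq:green}
 \int_1^r\frac1{2\pi\sinh t}\int_{B(x,t)}\kappa\,dA\,dt+O(1).
\end{equation}

Now average over unit vectors $w\in P(x)$.
By \eqref{eq:kak},
\[
 \mu_1+\mu_2+\log\frac{|\cos\theta|}{\sqrt2}
 \leq\log\norm{w_1\cos\theta+w_2\sin\theta}_y\leq\mu_1+\mu_2.
\]
Since $\log|\cos\theta|$ is integrable, the mean of $(\mu_1+\mu_2)(x,y)$ on
the circle is also given by \eqref{eq:green}.

Finally, average over $x\in X$.
The geodesic flow preserves the Liouville measure, so the average of
$\int_{B(x,t)}\kappa\,dA$ is $2\pi(\cosh t-1)\bar\kappa$.
Therefore
\[
 S(r)=\bar\kappa\int_1^r\tanh(t/2)\,dt+O(1)=\bar\kappa\,r+O(1).\qedhere
\]
\end{proof}

\subsubsection{Proof of the formula in Theorem~\ref{thm:A}}
It remains to compute $\bar\kappa$, which is the usual Chern--Weil argument.
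Let $e$ be the tensor product of nonzero meromorphic sections of
$\cV^{1,2}_{ext}$ and $\cV^{0,3}_{ext}$.
Near each of its zeros and poles, and near each cusp,
$|e|=|z|^{\beta+o(1)}$ for some $\beta$.
By (H3) these exponents add up to
$\deg\cV^{0,3}_{ext}+\deg\cV^{1,2}_{ext}$.
The flux of $\log|e|$ through a shrinking circle about such a point
converges, because $\kappa$ is integrable.
The growth of $|e|$ forces the limit to be $2\pi\beta$.
Green's formula on the complement of the small discs gives
\[
 \int_X\kappa\,dA=-2\pi\big(\deg\cV^{0,3}_{ext}+\deg\cV^{1,2}_{ext}\big).
\]
Divide by the area $-2\pi\chi(X)$ and apply Proposition~\ref{prop:mean}.\qed

%======================================================================
\section{Boundary maps and uniformization}\label{sec:bdry}

\paragraph{\emph{Outline}}
In \S\ref{ss:vanish} we show that for every $w\in\cC$ the function $f_w$ has
exactly one zero, provided that zeros at infinity are counted.
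The zeros at infinity give the boundary map in \S\ref{ss:xi}, and the
interior zeros give the uniformization in \S\ref{ss:unif}.

\subsection{Zeros at infinity}\label{ss:vanish}

\subsubsection{Setup}
The metrics $g$ and $g_{hyp}$ on $\tX$ are complete, bi-Lipschitz, and of
curvature at most $-1$.
So they have the same visual compactification $\tX\cup\partial\tX$, and any
two distinct points of it are joined by a $g$-geodesic
\cite[III.H.3]{BH}.
In this section geodesics are those of $g$.

For $p\in\partial\tX$, choose a ray $c$ ending at $p$ and set
\[
 E(p):=\Big\{w\in W_\bR\colon\int_0^\infty\norm w_{c(t)}^2\,dt<\infty\Big\}.
\]
Asymptotic rays stay at bounded distance.
By (H2), the linear subspace $E(p)$ is therefore independent of $c$, and
$E(\gamma p)=\rho(\gamma)E(p)$.
Since $|Q(w)|\leq\norm w_x^2$ for all $x$, it is isotropic.
In particular $\dim E(p)\leq2$.
We call $p$ a \emph{zero at infinity} of $f_w$ if $w\in E(p)$.

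\begin{lemma}[Escaping zeros]\label{lem:escape}
Suppose $w_n\in\cC$ and $f_{w_n}(x_n)=0$, with $w_n\to w$ and
$x_n\to p\in\partial\tX$.
Then $w\in E(p)$.
\end{lemma}
\begin{proof}
Let $c_n\colon[0,T_n]\to\tX$ be the geodesic from $x_0$ to $x_n$, and put
$F_n:=f_{w_n}\circ c_n$.
Then $F_n'(T_n)=0$, and $|F_n'(0)|\leq\norm{w_n}_{x_0}^2$ because
$|f_w'|\leq2|u||v|$ by \eqref{eq:flat}.
Theorem~\ref{thm:convex} gives
\[
 \frac14\int_0^{T_n}\norm{w_n}_{c_n(t)}^2\,dt
 \leq F_n'(T_n)-F_n'(0)\leq\norm{w_n}_{x_0}^2.
\]
The $c_n$ converge to the ray from $x_0$ to $p$, so Fatou's lemma applies.
\end{proof}

\begin{proposition}[Exactly one zero]\label{prop:zero}
For $w\in\cC$, the function $f_w$ has exactly one zero $Z(w)$ in
$\tX\cup\partial\tX$.
The map $Z$ is equivariant and invariant under scaling.
\end{proposition}
\begin{proof}
Write $w$ as a limit of vectors $w_n$ with $Q(w_n)>0$.
Each $f_{w_n}$ has a zero $x_n\in\tX$ by Lemma~\ref{lem:growth}.
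Any accumulation point of the $x_n$ is a zero of $f_w$, by continuity or by
Lemma~\ref{lem:escape}.

Suppose there are two zeros, and restrict $f_w$ to the geodesic joining them.
At a finite end it vanishes.
At an infinite end it is integrable, since $f_w\leq\norm w^2$.
A nonnegative convex function with lower limit $0$ at both ends is
identically zero, which contradicts strict convexity.
The last assertion follows from uniqueness.
\end{proof}

\begin{proposition}[Boundary values]\label{prop:values}
Each $E(p)$ is a plane, and $P(x)\to E(p)$ as $x\to p$.
The map $p\mapsto E(p)$ is continuous.
\end{proposition}
\begin{proof}
Let $x_n\to p$.
By Lemma~\ref{lem:escape}, every accumulation point of the planes $P(x_n)$ is
contained in $E(p)$.
It equals $E(p)$ because $\dim E(p)\leq2$.
This proves the first assertion.
Given $p_n\to p$, we can now choose $x_n\to p$ such that the distance from
$P(x_n)$ to $E(p_n)$ in the Grassmannian tends to $0$.
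Hence $E(p_n)\to E(p)$.
\end{proof}

\subsection{The boundary map}\label{ss:xi}

\subsubsection{Setup}
The inequality in Theorem~\ref{thm:B} is Corollary~\ref{cor:gap}, so it
remains to construct $\xi$.
Recall that $l\mapsto l\wedge l^\perp$ is an equivariant homeomorphism from
$\bP(V_\bR)$ to the space of isotropic planes in $W_\bR$.
The lines in $l\wedge l^\perp$ represent the Lagrangians containing $l$.
Define $\xi$ by
\[
 E(p)=\xi(p)\wedge\xi(p)^\perp.
\]
It is equivariant, and continuous by Proposition~\ref{prop:values}.

\subsubsection{Transversality}\label{sss:trans}
We must show that $\xi(p)\not\subset\xi(q)^\perp$ for $p\neq q$.
Otherwise some Lagrangian $[w]$ contains both lines.
Then $p$ and $q$ are both zeros of $f_w$, contrary to
Proposition~\ref{prop:zero}.

\subsubsection{Dynamics}\label{sss:dyn}
Let $\gamma\in\pi_1(X)$ have infinite order, let $p:=\lim_{n\to+\infty}\gamma^nx_0$,
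and put $T:=\rho(\gamma)$.
We must show that $\xi(p)$ is the attracting fixed point of $T$ when $\gamma$
is hyperbolic, and that $\xi(p)\subset\xi(p)^\perp$ are terms of the
monodromy weight filtration when $\gamma$ is parabolic.
Repelling points are covered by passing to $\gamma^{-1}$.

We claim that every accumulation point of $T^n/\norm{T^n}$ has image
$\xi(p)$.
Take the basis of \S\ref{sss:kak} for the pair $(x_0,\gamma^nx_0)$, and pass
to a subsequence along which these bases converge.
Let $l$ be the limit of the lines $\bR e_1$.
We have
\[
 T^n=\operatorname{diag}(e^{\mu_1},e^{\mu_2},e^{-\mu_1},e^{-\mu_2})\,k_n
\]
with $k_n$ orthogonal, and $\mu_1-\mu_2\to\infty$ by Corollary~\ref{cor:gap}.
So the limit of $T^n/\norm{T^n}$ has image $l$.
Applying \eqref{eq:basis} to the basis $e^{\pm\mu_i}e_{\pm i}$ shows that
$P(\gamma^nx_0)$ is spanned by
\[
 e_1\wedge e_2-e^{-2(\mu_1+\mu_2)}e_{-1}\wedge e_{-2}
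 \quad\text{and}\quad
 e_1\wedge e_{-2}+e^{-2(\mu_1-\mu_2)}e_{-1}\wedge e_2.
\]
These planes tend to $l\wedge l^\perp$.
So $l=\xi(p)$ by Proposition~\ref{prop:values}, as claimed.

If $\gamma$ is hyperbolic, then $(\mu_1-\mu_2)(T^n)$ grows linearly.
By the spectral radius formula for $T$ and $\Lambda^2T$, the matrix $T$ has a
simple eigenvalue of strictly largest modulus.
The claim identifies its eigenline with $\xi(p)$.

If $\gamma$ is parabolic, (H3) gives $T=T_ee^N$ with $T_e$ elliptic and
commuting with the nilpotent $N$.
Let $k$ be maximal with $N^k\neq0$.
The claim gives $\xi(p)=\operatorname{im}N^k$, and hence
$\xi(p)^\perp=\ker N^k$.
These are the lowest nonzero term and the highest proper term of the weight
filtration.
This completes the proof of Theorem~\ref{thm:B}.\qed

\subsection{The bad locus and the developing maps}\label{ss:unif}

\subsubsection{The bad locus in Theorem~\ref{thm:A}}\label{sss:bad}
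By the definition of $\xi$, a Lagrangian $[w]$ lies outside $\Omega_L$
exactly when $Z(w)\in\partial\tX$.
By Proposition~\ref{prop:zero} its bad locus is then empty, and otherwise it
is the single point $Z(w)$.
Vectors in $\bS^{1,3}$ are covered by Lemma~\ref{lem:growth}.
If $\gamma$ has infinite order and $\rho(\gamma)$ fixes a Lagrangian $[w]$,
then $\gamma$ fixes $Z(w)$.
Hence $Z(w)\in\partial\tX$ and $[w]\notin\Omega_L$.\qed

\subsubsection{Proof of Theorem~\ref{thm:C}}
Let $w\in\cC$ with $Z(w)=x\in\tX$.
Since $x$ is a simple zero of $w^{0,4}$, the implicit function theorem gives
a zero of $(w')^{0,4}$ depending smoothly on $w'$ near $w$.
For $w'\in\cC$ this zero must be $Z(w')$.
So $\Omega_L$ is open, and $Z$ restricts to smooth equivariant maps
$\Omega_L\to\tX$ and $\bS^{1,3}\to\tX$.
Proper discontinuity follows from that of the action on $\tX$.

The projection $\widetilde{Bad}\to\Omega_L$ has the smooth inverse
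$L\mapsto(Z(L),L)$.
In the same way, $\bS^{1,3}$ is identified with the bundle over $\tX$ whose
fibers are $\{u=0,\ 2|v|^2=1+|s|^2\}$.
To parametrize it, use the real unit section
\[
 \nu:=\tfrac{\sqrt{-1}}{\sqrt2}
 \big(\epsilon_3\wedge\ov{\epsilon_3}+\epsilon_2\wedge\ov{\epsilon_2}\big)
\]
of $\cW^{2,2}$, which does not depend on the choice of unit vectors
$\epsilon_p\in\cV^{p,3-p}$.
The map
\begin{equation}\label{eq:dev}
 \cW^{1,3}\setminus0\ni\zeta\longmapsto
 \cosh(\log|\zeta|)\,\frac{\zeta+\ov\zeta}{\sqrt2\,|\zeta|}
 +\sinh(\log|\zeta|)\,\nu
\end{equation}
is then an equivariant diffeomorphism onto this bundle.
It is the developing map of \cite{Fil}, normalized so that $Q=1$.\qed

%======================================================================
\section{The seven hypergeometric families}\label{sec:hyp}

\paragraph{\emph{Outline}}
To apply the above to the conjecture of \cite{EKMZ}, we check that its
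families satisfy assumption A.
The criterion is that of \cite[Lemma~6.3]{EKMZ} and \cite[\S3.1]{Fil}, and we
include a direct derivation.

\subsection{Checking assumption A}

\subsubsection{Setup}
In these families a section $\omega$ of $\cV^{3,0}$ over
$\bP^1\setminus\{0,1,\infty\}$ has Picard--Fuchs operator
\[
 \delta^4-z(\delta+\alpha_1)(\delta+\alpha_2)
 (\delta+1-\alpha_2)(\delta+1-\alpha_1),\qquad\delta=z\partial_z.
\]
Four of them have $\alpha_2=\frac12$ and
$\alpha_1\in\{\frac16,\frac14,\frac13,\frac12\}$.
In the other three, $(\alpha_1,\alpha_2)$ is $(\frac18,\frac38)$,
$(\frac15,\frac25)$, or $(\frac1{12},\frac5{12})$.

\subsubsection{Local exponents}
Let $z$ now be a coordinate centered at any point of $\bP^1$, with local
exponents $m_1\leq\dots\leq m_4$.
Put $\omega_k:=\omega\wedge\delta\omega\wedge\dots\wedge\delta^{k-1}\omega$.
In a flat basis, its coordinates are the Wronskians of $k$ Frobenius
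solutions.
On a sector, the largest of them has size $|z|^{m_1+\dots+m_k+o(1)}$.
By (H2), flat and Hodge norms differ there by a factor $|z|^{o(1)}$.
Griffiths transversality then gives
\[
 |\sigma_{2,1}(z\partial_z)|
 =\frac{\norm{\omega_1}\,\norm{\omega_3}}{\norm{\omega_2}^2}
 =|z|^{m_3-m_2+o(1)}.
\]

\subsubsection{End of the proof of Theorem~\ref{thm:A}}
At ordinary points the exponents are $(0,1,2,3)$, so $\sigma_{2,1}$ does not
vanish.
At $0$ and $1$ they are $(0,0,0,0)$ and $(0,1,1,2)$, so \eqref{eq:A} holds.
At $\infty$ we have $m_3-m_2=1-2\alpha_2$.
In the first four families this is $0$, and \eqref{eq:A} holds again.

In the other three it is $1/N$, with $N=4,5,6$ respectively, and the $N$-th
power of the local monodromy is $\pm1$.
We make $\infty$ an orbifold point of order $N$.
In the coordinate $t=z^{1/N}$ the period map is single-valued, so it extends
across $t=0$ by Griffiths' removable singularity theorem
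(see \cite[\S4]{Sch}).
Since $|\sigma_{2,1}(t\partial_t)|=|t|^{1+o(1)}$, the form $\sigma_{2,1}$ does
not vanish there.

Thus assumption A holds in all seven cases.
The MUM Lagrangian is fixed by the monodromy at $0$, so its bad locus is
empty by \S\ref{sss:bad}.
This is the nonvanishing statement of \cite[Conjecture~6.4]{EKMZ}.\qed

%======================================================================
\begin{thebibliography}{EKMZ18}

\bibitem[BT14]{BT}
C.~Brav and H.~Thomas, \emph{Thin monodromy in $\Sp(4)$},
Compos. Math. \textbf{150} (2014), 333--343.

\bibitem[BH99]{BH}
M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature},
Springer, 1999.

\bibitem[BD25]{BD}
S.~Bronstein and C.~Davalo,
\emph{Anosov deformations of Barbot representations}, arXiv:2502.09107.

\bibitem[BDL26]{BDL}
S.~Bronstein, C.~Davalo, and Q.~Li,
\emph{Anosov representations from cyclic Higgs bundles}, arXiv:2611.14302.

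\bibitem[CTT19]{CTT}
B.~Collier, N.~Tholozan, and J.~Toulisse,
\emph{The geometry of maximal representations of surface groups into
$\mathrm{SO}_0(2,n)$}, Duke Math. J. \textbf{168} (2019), 2873--2949.

\bibitem[DL17]{DL}
S.~Dai and Q.~Li, \emph{On cyclic Higgs bundles}, arXiv:1710.10725.

\bibitem[Eke74]{Eke}
I.~Ekeland, \emph{On the variational principle},
J. Math. Anal. Appl. \textbf{47} (1974), 324--353.

\bibitem[EKMZ18]{EKMZ}
A.~Eskin, M.~Kontsevich, M.~M\"oller, and A.~Zorich,
\emph{Lower bounds for Lyapunov exponents of flat bundles on curves},
Geom. Topol. \textbf{22} (2018), 2299--2338.

\bibitem[Fil21]{Fil}
S.~Filip, \emph{Uniformization of some weight $3$ variations of Hodge
structure, Anosov representations, and Lyapunov exponents}, arXiv:2110.07533.

\bibitem[For02]{For}
G.~Forni, \emph{Deviation of ergodic averages for area-preserving flows on
surfaces of higher genus}, Ann. of Math. \textbf{155} (2002), 1--103.

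\bibitem[Kon97]{Kon}
M.~Kontsevich, \emph{Lyapunov exponents and Hodge theory},
in: The mathematical beauty of physics, World Scientific, 1997, 318--332.

\bibitem[LZ26]{LZ}
Q.~Li and J.~Zhang, \emph{Non-maximal quasi-isometric
$\mathrm{PU}_{2,n+1}$-representations via alternating surfaces in complex
pseudo-hyperbolic spaces}, arXiv:2609.24672.

\bibitem[SS22]{SS}
C.~Sabbah and C.~Schnell, \emph{Degenerating complex variations of Hodge
structure in dimension one}, arXiv:2206.08166.

\bibitem[Sch73]{Sch}
W.~Schmid, \emph{Variation of Hodge structure: the singularities of the
period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Sim90]{Sim}
C.~Simpson, \emph{Harmonic bundles on noncompact curves},
J. Amer. Math. Soc. \textbf{3} (1990), 713--770.

\bibitem[YZ26]{YZ}
F.~Yu and J.~Zhang, \emph{Lyapunov spectrum, Harder--Narasimhan filtration
and thin monodromy}, arXiv:2611.06388.

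\bibitem[Zha24]{Zha}
J.~Zhang, \emph{Non-maximal Anosov representations from surface groups to
$\mathrm{SO}_0(2,3)$}, arXiv:2406.08118.

\end{thebibliography}
\end{document}
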